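\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}_0}
\newcommand{\Fl}{\widetilde{\mathcal{F}}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dS}{\,d\vol_{\bd K}}

\title{The Horospherical Floating Body and the\\ Affine Isoperimetric Inequality in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
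\maketitle

\begin{abstract}
\noindent
Besau and Werner extended affine surface area to real space forms by means of floating bodies, and conjectured that geodesic balls maximize it at given volume. We prove that hyperbolic space has such an affine isoperimetric inequality once the caps are cut off by horospheres instead of hyperplanes. The inequality is sharp, isometry invariant and stable, and it holds for all convex bodies in every dimension. It also holds for horoconvex bodies in the complex, quaternionic and octonionic hyperbolic spaces.

In real hyperbolic space of dimension at least three, horospheres are the exact threshold: for all flatter umbilical hypersurfaces, hyperplanes included, balls are not extremal.
\end{abstract}

\section{Introduction}

The floating body of a convex body in $\R^n$ is what remains after all caps of a given small volume have been removed. By a theorem of Sch\"utt and Werner \cite{SW}, the volume lost in this way is asymptotically proportional to Blaschke's affine surface area. The affine isoperimetric inequality says that, at fixed volume, ellipsoids lose the most. It is equivalent to the Blaschke--Santal\'o inequality, see \cite[Sec.~10.5]{Schneider}.

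Besau and Werner \cite{BW} proved the analog of the theorem of Sch\"utt and Werner in all real space forms and called the resulting functional the floating area. They conjectured that geodesic balls maximize it at fixed volume, both on the sphere and in hyperbolic space. On the sphere they later confirmed this under containment conditions \cite{BW2}. In hyperbolic space, Hu, Li, Wan and Xu \cite{HLWX} obtained inequalities of affine isoperimetric type for static convex domains, for functionals that depend on a base point. We are not aware of an earlier isometry invariant affine isoperimetric inequality in negative curvature.

In hyperbolic geometry horospheres are often a better substitute for Euclidean hyperplanes than totally geodesic hypersurfaces are. This point of view underlies the quermassintegral inequalities of Andrews, Chen and Wei \cite{ACW}, the horospherical Brunn--Minkowski theory of Li and Xu \cite{LX}, and the horocyclic Brunn--Minkowski inequality of Assouline and Klartag \cite{AK}. Floating bodies cut out by curved hypersurfaces, namely by Euclidean spheres of a fixed radius, were introduced by Sch\"utt, Werner and Yalikun \cite{SWY}. Inequalities for the associated surface area can be found in \cite{AC,OWY}.

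In this paper we cut with horospheres and solve the isoperimetric problem for the resulting surface area. The construction makes sense in every symmetric space of rank one and non-compact type, although only real hyperbolic space contains hyperplanes, and one proof covers all of these spaces.

\subsection{Statement of principal results}

Let $X$ be the real hyperbolic space $\Hy^n$ of curvature $-1$, or a complex, quaternionic or octonionic hyperbolic space whose sectional curvatures fill the interval $[-4,-1]$. We write $n\ge2$ for the real dimension of $X$ and $d\in\{1,2,4,8\}$ for the real dimension of the underlying algebra, so that $n\ge 2d$. Let $\kappa_n$ be the volume of the Euclidean unit ball, and set
\[
\omega=n\kappa_n,\qquad Q=n+d-2,\qquad A(r)=(\sinh r)^{n-1}(\cosh r)^{d-1}.
\]
The closed geodesic ball $B(o,r)$ has surface area $\omega A(r)$.

A set is \emph{horoconvex} if it is an intersection of closed horoballs. For $X=\Hy^n$ we let $\K(X)$ be the class of all compact convex sets with non-empty interior. In the other spaces $\K(X)$ is the class of compact horoconvex sets with non-empty interior. No smoothness is assumed.

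\begin{definition}[Horospherical Floating Body]
For $K\in\K(X)$ and $\delta>0$ let
\[
\Fl_\delta K=K\cap\bigcap\Bigl\{B: B\text{ is a closed horoball with }\vol(K\setminus B)\le\delta^{\frac{n+1}{2}}\Bigr\}.
\]
\end{definition}

At almost every $x\in\bd K$ the body has a generalized shape operator $W_x$. Suppose that a horoball containing $K$ has such a point $x$ on its boundary, and let $U_x$ be its shape operator there. We then put
\[
\Ht(K,x)=\det(W_x-U_x)\ge0 .
\]
At all other boundary points we put $\Ht(K,x)=0$. For a horoconvex body in $\Hy^n$ with principal curvatures $k_i$ this gives $\Ht=\prod_{i=1}^{n-1}(k_i-1)$.

\begin{theorem}\label{thm:limit}
For every $K\in\K(X)$,
\[
\lim_{\delta\to0^+}\frac{\vol(K)-\vol(\Fl_\delta K)}{\delta}=c_n\,\Om(K),
\qquad
\Om(K):=\int_{\bd K}\Ht(K,x)^{\frac1{n+1}}\dS(x),
\]
where $c_n=\frac12\bigl((n+1)/\kappa_{n-1}\bigr)^{2/(n+1)}$.
\end{theorem}

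We call $\Om(K)$ the \emph{horospherical floating area}. It is invariant under the isometries of $X$. Our main result is the following inequality.

\begin{theorem}[Affine Isoperimetric Inequality]\label{thm:main}
Let $K\in\K(X)$ and let $B_K$ be a geodesic ball of the same volume, with radius $R$. Then
\begin{equation}\label{eq:main}
\Om(K)\le\Om(B_K)=\omega\bigl(A(R)^n e^{-QR}\bigr)^{\frac1{n+1}},
\end{equation}
with equality if and only if $K$ is a geodesic ball. More precisely, there is a point $o\in\inter K$ such that
\begin{equation}\label{eq:stab}
\Om(K)\le\Bigl(1-c\,\vol\bigl(K\triangle B(o,R)\bigr)^2\Bigr)\,\Om(B_K),
\end{equation}
where $c>0$ depends only on $X$ and $R$.
\end{theorem}

For a horoconvex body in $\Hy^n$, inequality \eqref{eq:main} reads
\[
\int_{\bd K}\prod_{i=1}^{n-1}(k_i-1)^{\frac1{n+1}}\dS\le n\kappa_n\bigl(e^{-R}\sinh^nR\bigr)^{\frac{n-1}{n+1}} .
\]
Shrinking a smooth body of positive curvature to a point gives back the Euclidean affine isoperimetric inequality.

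The Blaschke--Santal\'o inequality and the $L_p$-affine isoperimetric inequalities have counterparts as well. In the next theorem $u_K$ is the horospherical support function of $K$ on the unit sphere $\Sph\subset T_oX$, see \eqref{eq:support}. The exponents $\beta=p/(n+p)$ in part (b) correspond to $1\le p\le\infty$.

\begin{theorem}\label{thm:Lp}
Let $K$, $B_K$ and $R$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] There is a point $o\in\inter K$ such that
\[
\int_{\Sph}\bigl(e^{2u_K(v)}-1\bigr)^{-n}\,dv\le\omega\,(e^{2R}-1)^{-n},
\]
and the inequality is strict unless $K=B(o,R)$.
\item[(b)] If $\frac1{n+1}\le\beta\le1$, then
\[
\int_{\bd K}\Ht(K,x)^\beta\dS(x)\le\int_{\bd B_K}\Ht(B_K,x)^\beta\,d\vol_{\bd B_K}(x),
\]
with equality only for geodesic balls. For each $0<\beta<\frac1{n+1}$ this inequality fails for some horoconvex body.
\end{enumerate}
\end{theorem}

Our last theorem explains why horospheres are needed. Let $\mu\ge0$. A body $K\in\K(\Hy^n)$ is \emph{$\mu$-convex} if each of its boundary points lies on a complete totally umbilical hypersurface of curvature $\mu$ that bounds a convex set containing $K$. For such a body let
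\[
\Omega_\mu(K)=\int_{\bd K}\prod_{i=1}^{n-1}(k_i-\mu)^{\frac1{n+1}}\dS .
\]
Then $\Omega_0$ is the floating area of \cite{BW}, and $\Omega_1=\Om$ on $1$-convex bodies.

\begin{theorem}\label{thm:threshold}
Consider the $\mu$-convex bodies in $\Hy^n$ of a given volume.
\begin{enumerate}
\item[(a)] If $\mu\ge1$, then geodesic balls are the unique maximizers of $\Omega_\mu$.
\item[(b)] If $n\ge3$ and $0\le\mu<1$, or if $n=2$ and $0\le\mu<\frac23$, then for every sufficiently large volume geodesic balls do not maximize $\Omega_\mu$.
\end{enumerate}
\end{theorem}

Thus the hyperbolic conjecture of \cite[Sec.~5.2]{BW}, which is the case $\mu=0$, does not hold as stated, and for $n\ge3$ it becomes true exactly at $\mu=1$. We do not settle the range $\frac23\le\mu<1$ in the plane.

Section 2 collects the geometry of horoballs and treats the horospherical Gauss map of a non-smooth body. Theorem \ref{thm:limit} is proved in Section 3. In Section 4 we prove a one-parameter family of Blaschke--Santal\'o inequalities, and in Section 5 we derive the isoperimetric inequalities from it.

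\section{Horospherical Convex Geometry}

For the standard facts recalled here we refer to \cite[\S19]{Mostow} and \cite[Ch.~I, \S5]{Helgason}. Fix $o\in X$ and let $\Sph$ be the unit sphere of $T_oX$, with its standard measure of total mass $\omega$. In polar coordinates $x=\exp_o(r\theta)$ the volume element is $A(r)\,dr\,d\theta$. We write $\partial_r$ for the radial unit field and set $J(r)=\int_0^rA(t)\,dt$.

For $v\in\Sph$, the \emph{Busemann function}
\[
b_v(x)=\lim_{t\to\infty}\bigl(\dist(x,\exp_o(-tv))-t\bigr)
\]
is convex and satisfies $\|\nabla b_v\|=1$, $b_v(o)=0$ and $\nabla b_v(o)=v$. The closed horoballs are the sets $\{b_v\le s\}$ with $v\in\Sph$ and $s\in\R$. The principal curvatures $\nu_1,\dots,\nu_{n-1}$ of a horosphere are $1$, with multiplicity $n-d$, and $2$, with multiplicity $d-1$. Hence
\begin{equation}\label{eq:Q}
\nu_i\ge1\qquad\text{and}\qquad\sum_i\nu_i=Q<2n .
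\end{equation}
A geodesic sphere of radius $r$ has principal curvatures $\nu_i\coth(\nu_ir)$, and $A(r)=\prod_i\sinh(\nu_ir)/\nu_i$. Geodesic balls are horoconvex, and on their boundary
\begin{equation}\label{eq:ball}
\Ht\bigl(B(o,r),\cdot\bigr)=\prod_i\frac{\nu_ie^{-\nu_ir}}{\sinh(\nu_ir)}=\frac{e^{-Qr}}{A(r)} .
\end{equation}
This gives the value of $\Om(B_K)$ in \eqref{eq:main}.

For each $x\in X$ the map $v\mapsto\nabla b_v(x)$ is a diffeomorphism from $\Sph$ onto the unit sphere of $T_xX$. Its Jacobian is the Poisson kernel:
\begin{equation}\label{eq:poisson}
\operatorname{Jac}\bigl(v\mapsto\nabla b_v(x)\bigr)=e^{-Qb_v(x)} .
\end{equation}

The \emph{projective model} centered at $o$ identifies $\exp_o(r\theta)$ with the point $z=(\tanh r)\theta$ of the open unit ball in $T_oX$. In this model
\begin{equation}\label{eq:model}
e^{2b_v(z)}=\frac{(1+\langle v,z\rangle)^2+\|P_vz\|^2}{1-\|z\|^2},
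\end{equation}
where $P_v$ is the orthogonal projection onto the $(d-1)$-dimensional space of directions that span with $v$ a plane of curvature $-4$. So horoballs are ellipsoids, and every $K\in\K(X)$ is a Euclidean convex body in the model, for any choice of $o$. The volume of $X$ has density $(\cosh r)^{n+d}\ge1$ with respect to Lebesgue measure.

Dropping the term $\|P_vz\|^2$ in \eqref{eq:model}, and using that $o$ is arbitrary, we see that every Busemann function $b$ satisfies
\begin{equation}\label{eq:comp}
e^{b(\exp_x(t\eta))-b(x)}\ge\cosh t+\langle\nabla b(x),\eta\rangle\sinh t
\end{equation}
for all $x\in X$, unit vectors $\eta\in T_xX$ and $t\ge0$. Our isoperimetric inequalities rest on the following two consequences.

\begin{lemma}\label{lem:two}
Let $x=\exp_o(r\theta)$ with $r>0$, let $v\in\Sph$, and put $u=b_v(x)$. Then
\begin{enumerate}
\item[(a)] $(e^{2r}-1)\,\langle v,\theta\rangle\le e^{2u}-1$,
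\item[(b)] $(1-e^{-2r})\,\langle\nabla b_v(x),\partial_r\rangle\ge1-e^{-2u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:comp} to the segment from $o$ to $x$ and multiply by $2e^r$. This gives
\[
(e^{2r}-1)\langle v,\theta\rangle\le2e^r(e^u-\cosh r)=e^{2u}-1-(e^r-e^u)^2 .
\]
Now apply \eqref{eq:comp} to the segment from $x$ to $o$ and multiply by $2e^{-r}$. This gives
\[
(1-e^{-2r})\langle\nabla b_v(x),\partial_r\rangle\ge2e^{-r}(\cosh r-e^{-u})=1-e^{-2u}+(e^{-r}-e^{-u})^2 .\qedhere
\]
\end{proof}

\subsection{The horospherical Gauss map of a convex body}

Let $K\in\K(X)$ and $o\in\inter K$. The \emph{radial function} and the \emph{horospherical support function} (compare \cite{ACW,LX}) are the positive continuous functions
\begin{equation}\label{eq:support}
r_K(\theta)=\max\{r:\exp_o(r\theta)\in K\},\qquad u_K(v)=\max_{x\in K}b_v(x)
\end{equation}
on $\Sph$.

A boundary point is \emph{normal} if, in the projective model, $\bd K$ is near this point the graph of a convex function that has a second order expansion there. By Alexandrov's theorem almost all boundary points are normal. At a normal point $x$ the outer unit normal $N_x$ is unique and differentiable along $\bd K$, and its covariant derivative is $W_x$; see \cite[Secs.~1.5 and 2.6]{Schneider}. Radial projection onto $\Sph$ gives
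\begin{equation}\label{eq:cone}
\int_{\bd K}f(x)\,\langle N_x,\partial_r\rangle\dS(x)=\int_{\Sph}f\bigl(\exp_o(r_K(\theta)\theta)\bigr)A(r_K(\theta))\,d\theta
\end{equation}
for Borel functions $f\ge0$. Here $\langle N_x,\partial_r\rangle>0$ because $o\in\inter K$.

Let $\Gamma$ be the set of normal points that lie on the boundary of a horoball containing $K$. The \emph{horospherical Gauss map} $\xi\colon\Gamma\to\Sph$ is defined by
\begin{equation}\label{eq:gauss}
\nabla b_{\xi(x)}(x)=N_x .
\end{equation}
For $x\in\Gamma$, the vector $\xi(x)$ is the only $v\in\Sph$ with $b_v(x)=u_K(v)$.

\begin{lemma}\label{lem:gauss}
For every Borel function $\phi\ge0$ on $\Sph$,
\begin{equation}\label{eq:area}
\int_\Gamma\phi(\xi(x))\,\Ht(K,x)\dS(x)\le\int_{\Sph}\phi(v)\,e^{-Qu_K(v)}\,dv .
\end{equation}
Moreover, almost every $x\in\Gamma$ with $\Ht(K,x)>0$ is the only maximum point of $b_{\xi(x)}$ on $K$.
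\end{lemma}

\begin{proof}
The function $u_K$ is Lipschitz, so it is differentiable outside a Borel null set $Z\subset\Sph$. We first show that for $v\notin Z$ the function $b_v$ has only one maximum point on $K$.

Suppose that $x\ne y$ are two maximum points. The smooth functions $v'\mapsto b_{v'}(x)$ and $v'\mapsto b_{v'}(y)$ both touch $u_K$ from below at $v$. Hence their difference is critical at $v$. Let $\gamma$ be the unit speed geodesic with $\gamma(0)=y$ and $\gamma(L)=x$, let $T_t$ be the one-parameter group of transvections along $\gamma$, and put $f=b_v\circ\gamma$. Up to an additive constant, $b_v\circ T_t$ equals $b_{v(t)}$, where $v(t)=\nabla(b_v\circ T_t)(o)$ is a smooth curve with $v(0)=v$. Therefore
\[
f(L+t)-f(t)=b_{v(t)}(x)-b_{v(t)}(y),
\]
and it follows that $f'(L)=f'(0)$. On the other hand $f(0)=f(L)$, so \eqref{eq:comp}, applied at both endpoints, gives $f'(0)<0<f'(L)$. This is a contradiction. In particular, almost every $v\in\Sph$ has at most one preimage under $\xi$.

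Since $\xi(x)$ is a smooth function of $(x,N_x)$, the map $\xi$ is differentiable relative to $\Gamma$ at every point. Hence $\Gamma$ is a countable union of measurable sets on which $\xi$ is Lipschitz, and the area formula applies, see \cite[3.1.8 and 3.2.5]{Federer}. Differentiating \eqref{eq:gauss} along $\bd K$ yields
\[
W_x=U_x+D_x\circ d\xi_x ,
\]
where $D_x$ is the differential of $v\mapsto\nabla b_v(x)$ at $\xi(x)$. By \eqref{eq:poisson}, the Jacobian of $\xi$ is $\Ht(K,x)\,e^{Qu_K(\xi(x))}$. The area formula for the function $\phi\,e^{-Qu_K}$ now gives \eqref{eq:area}. The last assertion follows by taking for $\phi$ the indicator function of $Z$.
\end{proof}

\section{The Horospherical Floating Body}

We follow the scheme of \cite{SW,BW}: the lost volume is written as a boundary integral, and the integrand is first dominated and then evaluated pointwise. Throughout this section $K\in\K(X)$ and $o\in\inter K$. For $y\in K$ let
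\[
m(y)=\min_{v\in\Sph}\vol\bigl(K\cap\{b_v>b_v(y)\}\bigr).
\]
The volume of $K\cap\{b_v>s\}$ is continuous in $(v,s)$. Hence $m$ is continuous, and
\begin{equation}\label{eq:depth}
m(y)>\delta^{\frac{n+1}2}\ \Longrightarrow\ y\in\Fl_\delta K,\qquad\quad
m(y)<\delta^{\frac{n+1}2}\ \Longrightarrow\ y\notin\Fl_\delta K .
\end{equation}

Let $\mathcal F^e_\delta K$ be the Euclidean floating body of $K$ in the projective model, that is, the intersection of all closed half-spaces that cut off from $K$ a cap of Lebesgue measure at most $\delta^{(n+1)/2}$.

\begin{lemma}\label{lem:incl}
For every $\delta>0$ we have $\mathcal F^e_\delta K\subseteq\Fl_\delta K$.
\end{lemma}

\begin{proof}
Let $y\in K\setminus B$, where $B$ is a closed horoball with $\vol(K\setminus B)\le\delta^{(n+1)/2}$. Some affine hyperplane strictly separates $y$ from the ellipsoid $B$. The cap of $K$ on the side of $y$ lies in $K\setminus B$. Since the volume density is at least $1$, this cap has Lebesgue measure at most $\delta^{(n+1)/2}$. Thus $y\notin\mathcal F^e_\delta K$.
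\end{proof}

For $x\in\bd K$ let $y_t$ be the point at distance $t$ from $x$ on the segment from $x$ to $o$.

\begin{lemma}\label{lem:local}
For almost every $x\in\Gamma$, with $\tau=t\langle N_x,\partial_r\rangle$,
\[
\lim_{t\to0^+}\frac{m(y_t)}{\tau^{(n+1)/2}}=\bigl(c_n^{\,n+1}\,\Ht(K,x)\bigr)^{-1/2}\in(0,\infty].
\]
\end{lemma}

\begin{proof}
Put $q(\eta)=\frac12\langle(W_x-U_x)\eta,\eta\rangle$ on $N_x^\perp\cong\R^{n-1}$. The claimed limit equals
\[
I=\int_{\R^{n-1}}(1-q(\eta))_+\,d\eta ,
\]
because $\int(1-\frac12\|\eta\|^2)_+\,d\eta=2^{(n+1)/2}\kappa_{n-1}/(n+1)=c_n^{-(n+1)/2}$.

We use Riemannian normal coordinates $(y',y_n)$ at $x$, with the last axis pointing along $-N_x$. Near $x$ the body is given by $y_n\ge f(y')$, where $f(y')=\frac12\langle W_xy',y'\rangle+o(\|y'\|^2)$. The point $y_t$ has coordinates $(O(\tau),\tau)$, and the volume density tends to $1$ at $x$.

Let $v_t\in\Sph$ be any vectors with $v_t\to\xi(x)$. Near $x$, the set $\{b_{v_t}>b_{v_t}(y_t)\}$ has the form $\{y_n<g_t(y')\}$. The functions $g_t$ converge in $C^2$ to the function describing the supporting horosphere, whose gradient at $0$ vanishes and whose Hessian at $0$ is $U_x$. Since the graph of $g_t$ passes through $y_t$, we have $g_t(0)=\tau+o(\tau)$. Hence, uniformly for $\eta$ in a bounded set,
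\begin{equation}\label{eq:expand}
(g_t-f)(\sqrt\tau\,\eta)=\tau\bigl(1-q(\eta)+\langle p_t,\eta\rangle+o(1)\bigr),\qquad p_t:=\frac{\nabla g_t(0)}{\sqrt\tau}.
\end{equation}

For the lower bound let $v_t$ attain the minimum in $m(y_t)$. Since $m(y_t)\to m(x)=0$, every limit point $v$ of $v_t$ satisfies $b_v(x)=u_K(v)$. So $v_t\to\xi(x)$, and \eqref{eq:expand} applies. We integrate its positive part over $\|\eta\|\le L$, pair $\eta$ with $-\eta$, and use $(a+b)_++(a-b)_+\ge2a_+$ to remove the term $\langle p_t,\eta\rangle$. This gives
\[
\liminf_{t\to0^+}\frac{m(y_t)}{\tau^{(n+1)/2}}\ge\int_{\|\eta\|\le L}(1-q(\eta))_+\,d\eta ,
\]
and the right-hand side tends to $I$ as $L\to\infty$. If $\Ht(K,x)=0$, then $I=\infty$ and we are done.

Now let $\Ht(K,x)>0$. By Lemma \ref{lem:gauss} we may assume that $x$ is the only maximum point of $b_{\xi(x)}$ on $K$. Take $v_t=\xi(x)$. Then the sets $K\cap\{b_{v_t}>b_{v_t}(y_t)\}$ shrink to $x$. Moreover $\nabla g_t(0)=O(\tau)$, so $p_t\to0$. As $q$ is positive definite, $g_t(y')-f(y')\le2\tau-c\|y'\|^2$ for some $c>0$ and all small $t$ and $y'$. So these sets lie over a ball $\|y'\|\le L\sqrt\tau$ with $L$ fixed, and by \eqref{eq:expand} their volume is $(I+o(1))\tau^{(n+1)/2}$. This is the upper bound.
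\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

The set $\Fl_\delta K$ is compact and convex. By Lemma \ref{lem:incl} it contains $o$ in its interior when $\delta$ is small. For $x\in\bd K$ let $t_\delta(x)$ be the least $t\ge0$ with $y_t\in\Fl_\delta K$. With $r=\dist(o,x)$, formula \eqref{eq:cone} gives
\begin{equation}\label{eq:lost}
\frac{\vol(K)-\vol(\Fl_\delta K)}{\delta}=\int_{\bd K}\frac{J(r)-J(r-t_\delta(x))}{\delta\,A(r)}\,\langle N_x,\partial_r\rangle\dS(x).
\end{equation}
Since $A$ is increasing, the integrand is at most $t_\delta(x)/\delta$.

Let $x^e_\delta$ be the point where the segment from $o$ to $x$ meets $\bd\mathcal F^e_\delta K$. The Riemannian and Euclidean metrics are comparable on $K$, so Lemma \ref{lem:incl} gives $t_\delta(x)\le C\|x-x^e_\delta\|$. By \cite[Lem.~5 and Lem.~6]{SW}, the functions $\|x-x^e_\delta\|/\delta$ have a common integrable majorant on $\bd K$ for small $\delta$. It remains to find the pointwise limit in \eqref{eq:lost}.

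If $x$ is normal and $x\notin\Gamma$, then $m(x)>0$. By \eqref{eq:depth}, $t_\delta(x)=0$ for small $\delta$, in agreement with $\Ht(K,x)=0$. For almost every $x\in\Gamma$, Lemma \ref{lem:local} and \eqref{eq:depth} give
\[
\lim_{\delta\to0^+}\frac{t_\delta(x)\,\langle N_x,\partial_r\rangle}{\delta}=c_n\,\Ht(K,x)^{\frac1{n+1}} .
\]
The integrand in \eqref{eq:lost} has the same limit, because $J'=A$. The theorem follows by dominated convergence.\qed

\section{The Horospherical Blaschke--Santal\'o Inequality}

We use Lutwak's extension of the Blaschke--Santal\'o inequality \cite{Lutwak}, see also \cite[Cor.~3]{Lehec}: if $M\subset\R^n$ is a star body whose centroid is the origin, and $M^\circ=\{y:\langle y,z\rangle\le1\text{ for all }z\in M\}$, then the Lebesgue measures satisfy
\begin{equation}\label{eq:lutwak}
|M|\,|M^\circ|\le\kappa_n^2 .
\end{equation}
The idea of applying the Euclidean inequality in a chart, with a center found by minimization, is due to Gao, Hug and Schneider \cite{GHS} and is also used in \cite{BW2}. Our charts are not projective and need not preserve convexity, which is why star bodies appear. They are given by the increasing radial profiles
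\[
\rho_a(r)=(1-e^{-2r})\,e^{ar},\qquad 0\le a\le2 .
\]

\begin{proposition}\label{prop:BS}
Let $K\in\K(X)$ and $0\le a\le2$. There is a point $o\in\inter K$ such that
\[
\int_{\Sph}\rho_a(r_K(\theta))^n\,d\theta\ \int_{\Sph}\rho_a(u_K(v))^{-n}\,dv\le\omega^2 .
\]
\end{proposition}

\begin{proof}
Write $\rho=\rho_a$, and define $\varphi$ by $\varphi(0)=0$ and $\varphi'=(\rho^{n+1})'/A$. Then $\varphi'>0$ on $(0,\infty)$ and $\varphi'(r)=O(r)$ as $r\to0$. So the function $\Phi(p)=\int_K\varphi(\dist(p,x))\,d\vol(x)$ is of class $C^1$ on $X$.

Let $o$ be a minimum point of $\Phi$ on $K$. The metric projection onto $K$ is $1$-Lipschitz and fixes $K$, so it does not increase $\Phi$. Hence $o$ minimizes $\Phi$ on all of $X$. In polar coordinates about $o$, the equation $\nabla\Phi(o)=0$ reads
\[
\int_K\varphi'(r)\,\theta\,d\vol=0 .
\]
If $o$ were a boundary point, then in the projective model centered at $o$ the body would lie in a half-space through the origin, and this integral could not vanish. Thus $o\in\inter K$, and
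\[
\int_{\Sph}\rho(r_K(\theta))^{n+1}\,\theta\,d\theta=0 .
\]
In other words, the star body $M\subset T_oX$ with radial function $\rho\circ r_K$ has its centroid at the origin.

Let $\theta,v\in\Sph$, $r=r_K(\theta)$ and $u=u_K(v)$. We claim that
\begin{equation}\label{eq:polar}
\rho(r)\,\langle v,\theta\rangle\le\rho(u).
\end{equation}
For $r\le u$ this holds because $\rho$ is increasing. For $r>u$ we use Lemma \ref{lem:two}(a), together with $b_v(\exp_o(r\theta))\le u$ and $a\le2$:
\[
\rho(r)\langle v,\theta\rangle=e^{(a-2)r}(e^{2r}-1)\langle v,\theta\rangle\le e^{(a-2)r}(e^{2u}-1)\le\rho(u).
\]
By \eqref{eq:polar}, the radial function of $M^\circ$ is at least $1/(\rho\circ u_K)$. The assertion is now \eqref{eq:lutwak} written in polar coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lp}(a)}

Take $a=2$, so that $\rho_2(r)=e^{2r}-1$, and let $o$ be given by Proposition \ref{prop:BS}. The function
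\[
\frac{(\rho_2^n)'(r)}{J'(r)}=2^nn\,e^{(n+1)r}(\cosh r)^{1-d}
\]
is strictly increasing, since $n+1>d-1$. So $\rho_2^n$ is a strictly convex function of $J$. As $\int_\Sph J(r_K)\,d\theta=\vol(K)=\omega J(R)$, Jensen's inequality gives $\int_\Sph\rho_2(r_K)^n\,d\theta\ge\omega\rho_2(R)^n$, with equality only if $r_K\equiv R$. Together with Proposition \ref{prop:BS} this proves the claim.\qed

\section{The Horospherical Floating Area}

We will bound $\Om(K)$ by the integral of $G\circ r_K$, where
\[
G(r)=\bigl(A(r)^ne^{-Qr}\bigr)^{\frac1{n-1}} .
\]
The Euclidean counterpart of $G$ is $r^n$, a multiple of the volume of the ball. In $X$ the dependence on the volume is strictly concave, and this is what singles out the balls.

\begin{lemma}\label{lem:concave}
Define $\Psi\colon[0,\infty)\to[0,\infty)$ by $\Psi(J(r))=G(r)$. Then $\Psi$ is continuous and $\Psi''<0$ on $(0,\infty)$.
\end{lemma}

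\begin{proof}
Put $e_i=\nu_i\coth(\nu_ir)-\nu_i>0$ and $E=\sum_ie_i$. Then $A'/A=Q+E$, and therefore
\[
\Psi'(J(r))=\frac{G'(r)}{A(r)}=\frac{nE+(n-1)Q}{n-1}\,\bigl(A(r)e^{-Qr}\bigr)^{\frac1{n-1}}>0 .
\]
We have $e_i'=-e_i^2-2\nu_ie_i$. The Cauchy--Schwarz inequality and \eqref{eq:Q} give
\[
-n(n-1)E'\ge nE^2+2n(n-1)E>E\,\bigl(nE+(n-1)Q\bigr).
\]
Consequently
\[
\frac{d}{dr}\log\Psi'(J(r))=\frac{nE'}{nE+(n-1)Q}+\frac{E}{n-1}<0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $w(r)=1-e^{-2r}$ and $\rho(r)=w(r)e^{Qr/n}$. By \eqref{eq:Q} we may apply Proposition \ref{prop:BS} with $a=Q/n$. Let $o\in\inter K$ be the point it provides.

As in the classical derivation of the affine isoperimetric inequality from the Blaschke--Santal\'o inequality, we begin with H\"older's inequality. The weight $w\circ u_K$ takes the place of the Euclidean support function:
\begin{equation}\label{eq:holder}
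\Om(K)^{n+1}\le\left(\int_\Gamma w(u_K\circ\xi)\dS\right)^{n}\int_\Gamma w(u_K\circ\xi)^{-n}\,\Ht\dS .
\end{equation}
For $x\in\Gamma$ and $r=\dist(o,x)$, Lemma \ref{lem:two}(b) says that $w(u_K(\xi(x)))\le w(r)\langle N_x,\partial_r\rangle$. Note also that $wA=\rho\,G^{(n-1)/n}$. Hence \eqref{eq:cone} and H\"older's inequality on $\Sph$ bound the first factor:
\[
\left(\int_\Gamma w(u_K\circ\xi)\dS\right)^{n}\le\left(\int_\Sph w(r_K)A(r_K)\,d\theta\right)^{n}
\le\int_\Sph\rho(r_K)^n\,d\theta\,\left(\int_\Sph G(r_K)\,d\theta\right)^{n-1}.
\]
Lemma \ref{lem:gauss} bounds the second factor:
\[
\int_\Gamma w(u_K\circ\xi)^{-n}\,\Ht\dS\le\int_\Sph w(u_K)^{-n}e^{-Qu_K}\,dv=\int_\Sph\rho(u_K)^{-n}\,dv .
\]
We insert both estimates into \eqref{eq:holder} and use Proposition \ref{prop:BS}. Since $\Om(B_K)^{n+1}=\omega^{n+1}G(R)^{n-1}$, the result is
\begin{equation}\label{eq:key}
\frac{\Om(K)}{\Om(B_K)}\le\left(\frac1{\omega\,G(R)}\int_\Sph G(r_K(\theta))\,d\theta\right)^{\frac{n-1}{n+1}} .
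\end{equation}

Let $t_0=J(R)$. By Lemma \ref{lem:concave} there is $c_1>0$, depending only on $X$ and $R$, such that
\[
\Psi(t)\le\Psi(t_0)+\Psi'(t_0)(t-t_0)-c_1(t_0-t)_+^2\qquad\text{for all }t\ge0 .
\]
Indeed, the gap between $\Psi$ and its tangent at $t_0$, divided by $(t_0-t)^2$, extends to a positive continuous function on $[0,t_0]$. We put $t=J(r_K(\theta))$ and integrate over $\Sph$. The linear term vanishes because $\vol(K)=\omega t_0$. For the same reason
\[
\int_\Sph\bigl(t_0-J(r_K)\bigr)_+\,d\theta=\vol\bigl(B(o,R)\setminus K\bigr)=\tfrac12\vol\bigl(K\triangle B(o,R)\bigr).
\]
By the Cauchy--Schwarz inequality,
\[
\int_\Sph G(r_K)\,d\theta\le\omega\,G(R)-\frac{c_1}{4\omega}\vol\bigl(K\triangle B(o,R)\bigr)^2 .
\]
Now \eqref{eq:stab} follows from \eqref{eq:key} and the inequality $(1-s)^\gamma\le1-\gamma s$ for $s,\gamma\in[0,1]$. It implies \eqref{eq:main} and the description of the equality case.\qed

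\subsection{Proof of Theorem \ref{thm:Lp}(b)}

We first treat $\beta=1$. Let $o$ be the point from part (a). We have
\[
e^{-Qu}=\psi\bigl((e^{2u}-1)^{-n}\bigr),\qquad\psi(y)=\Bigl((1+y^{-1/n})^{-n}\Bigr)^{\frac Q{2n}} .
\]
The function $(1+y^{-1/n})^{-n}$ is a multiple of the power mean of $1$ and $y$ of order $-1/n$, so it is concave. As $Q<2n$, the function $\psi$ is concave and strictly increasing. Lemma \ref{lem:gauss}, Jensen's inequality and part (a) give
\[
\int_{\bd K}\Ht\dS\le\int_\Sph e^{-Qu_K}\,dv\le\omega\,e^{-QR},
\]
with equality only for balls. By \eqref{eq:ball}, the right-hand side is the value for $B_K$.

The case $\beta=\frac1{n+1}$ is Theorem \ref{thm:main}. The intermediate exponents, with their equality case, follow from these two by H\"older's inequality, which is an equality for balls.

Finally, let $0<\beta<\frac1{n+1}$. In the projective model consider the ellipsoids $K_\varepsilon=\{\varepsilon Tz:\|z\|\le1\}$, where $\det T=1$. By \eqref{eq:model}, a horoball whose boundary passes through a point near the origin contains a Euclidean ball of fixed radius that touches it at this point. So, for small $\varepsilon$, every horoball that is tangent to $K_\varepsilon$ with the same outer normal contains $K_\varepsilon$, and $K_\varepsilon$ is horoconvex. After rescaling by $1/\varepsilon$ the metric converges to the Euclidean one and the curvatures of horospheres tend to zero. Hence
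\[
\lim_{\varepsilon\to0^+}\varepsilon^{-(n-1)(1-\beta)}\int_{\bd K_\varepsilon}\Ht^\beta\,d\vol_{\bd K_\varepsilon}=\int_\Sph\|T^{-\top}\theta\|^{1-(n+1)\beta}\,d\theta .
\]
For the balls of the same volume the limit is $\omega$. Since the exponent is positive, the integral on the right is unbounded in $T$, and the inequality fails.\qed

\subsection{Proof of Theorem \ref{thm:threshold}}

(a) The case $\mu=1$ is contained in Theorem \ref{thm:main}. Let $\mu>1$. A $\mu$-convex body $K$ is supported at each boundary point by a ball of curvature $\mu$, and hence by a horoball. So $\Om(K)=\Omega_1(K)$. Since $K$ lies in such a ball, $B_K$ is $\mu$-convex as well. By superadditivity of the geometric mean,
\[
\prod_i(k_i-\mu)^{\frac1{n-1}}+(\mu-1)\le\prod_i(k_i-1)^{\frac1{n-1}} .
\]
With $\gamma=\frac{n-1}{n+1}<1$, the reverse Minkowski inequality in $L^\gamma(\bd K)$ turns this into
\[
\Omega_\mu(K)^{1/\gamma}+(\mu-1)\vol_{\bd K}(\bd K)^{1/\gamma}\le\Om(K)^{1/\gamma},
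\]
with equality for balls. By the classical isoperimetric inequality in $\Hy^n$, the surface area of $K$ is at least that of $B_K$. So Theorem \ref{thm:main} gives $\Omega_\mu(K)\le\Omega_\mu(B_K)$, with equality only for balls.

(b) Let $0\le\mu<1$ and write $\mu=\tanh s_0$. Fix $s>s_0$, and let $K_L$ be the closed $s$-neighborhood of a geodesic segment of length $L$. This body is the $s_0$-neighborhood of a convex body, so it is supported at every boundary point by the $s_0$-neighborhood of a half-space. Thus it is $\mu$-convex.

Put $c=\coth s$. The cylindrical part of $\bd K_L$ has principal curvatures $c$, with multiplicity $n-2$, and $1/c$. Its area is $(n-1)c$ times the volume of the cylindrical part of $K_L$. The two ends do not depend on $L$. Therefore
\[
\lim_{L\to\infty}\frac{\Omega_\mu(K_L)}{\vol(K_L)}=(n-1)F(c),\qquad
F(c):=c\,(c-\mu)^{\frac{n-2}{n+1}}\Bigl(\frac1c-\mu\Bigr)^{\frac1{n+1}} .
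\]
For geodesic balls of radius tending to infinity, the same quotient tends to $(n-1)F(1)$. Now
\[
\frac{F'(1)}{F(1)}=1+\frac{n-3}{(n+1)(1-\mu)} ,
\]
which is positive if $n\ge3$, and also if $n=2$ and $\mu<\frac23$. In these cases we choose $s$ so large that $F(c)>F(1)$. Then $\Omega_\mu(K_L)>\Omega_\mu(B_{K_L})$ for all large $L$. Since $\vol(K_L)$ takes every sufficiently large value, this proves (b).\qed

\end{document}
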